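\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\zf}{\zeta_{\rm f}}
\newcommand{\Ft}{\widetilde F}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\UH}{U^{H,\chi}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Card}{Card}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\title{Symmetries of multiple series in every depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

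\begin{document}
\maketitle

\begin{abstract}
A $p$-fold series of hypergeometric type is a linear combination of multiple zeta values of depth at most $p$. Fischler proved that if a group $H$ of signed permutations acts on the summand through a character $\chi$, then the part of depth exactly $p$ has the same symmetry. We extend this theorem to all depths and prove a converse. For every pair $(H,\chi)$, the sums of these series lie in an explicit vector space, and they fill it when the number of poles is large, both in Zlobin's setting (related to Hoffman's conjecture) and in that of Cresson, Fischler and Rivoal. We deduce the symmetry theorem of these three authors without its parity restriction, and Fischler's conjectures on the depth $p-1$ part, with a correction of signs in the even case. The proofs rest on a normal form for unipotent difference systems.
\end{abstract}

\section{Introduction}

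For positive integers $s_1,\ldots,s_q$ with $s_1\geq2$, let
$$\zeta(s_1,\ldots,s_q)=\sum_{k_1>\cdots>k_q\geq1}k_1^{-s_1}\cdots k_q^{-s_q}$$
be the corresponding multiple zeta value, of depth $q$; in depth $0$ it is $1$. Hoffman \cite{H97} conjectured that those with all $s_j\in\{2,3\}$ form a basis of the $\Q$-vector space spanned by all of them. Brown \cite{Brown} proved that they generate this space. Their linear independence is open.

To attack such a question one needs linear forms that involve only a few prescribed numbers. A natural source is the series
\begin{equation}\label{eqS}
S(R)=\sum_{k_1\geq\cdots\geq k_p\geq1}R(k_1,\ldots,k_p),\qquad
R=\frac{P(k_1,\ldots,k_p)}{(k_1+r_1)_{n_1+1}^{A_1}\cdots(k_p+r_p)_{n_p+1}^{A_p}},
\end{equation}
where $P$ is a polynomial, the $A_i,n_i,r_i$ are non-negative integers, and $(k)_m=k(k+1)\cdots(k+m-1)$. Zlobin \cite{Zlobin} and Cresson, Fischler and Rivoal \cite{CFRalgo} showed that $S(R)$, when it converges, is a linear combination of multiple zeta values of depth at most $p$. Zlobin also showed that only Hoffman's values occur if $A_i=3$ for all $i$ and
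\begin{align}
r_i&\geq r_{i+1}+n_{i+1}+1 &&(1\leq i<p),\label{eqsep}\\
\deg_{k_i}R&\leq-2 &&(1\leq i\leq p).\label{eqdeg}
\end{align}

Put $c_i=r_i+n_i/2$ and $K_i=k_i+c_i$. If $p=1$ and $R$ is an odd function of $K_1$, the even zeta values disappear. This is the starting point of the theorem of Rivoal \cite{Rivoal} and Ball--Rivoal \cite{BR}. For general $p$, the group $G=(\Z/2\Z)^p\rtimes\mathfrak S_p$ acts by signed permutations of $K_1,\ldots,K_p$. Suppose that a subgroup $H$ acts on $R$ through a character $\chi$. We know of two earlier results.

\medskip
$(i)$ For any $(H,\chi)$, the group $H$ acts through $\chi$ on the depth $p$ part of the linear combination. This is the main theorem of Fischler \cite[Theorem 3.1]{F}. It gives no information in smaller depth.

\medskip
$(ii)$ For the pair $(G,\det)$, with $r_i=0$, $A_i=A$ and $n_i=n$ even, Cresson, Fischler and Rivoal \cite[Th\'eor\`eme 4]{CFRsym} give a list of numbers of which the whole sum is a linear combination.

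\medskip
Fischler asks in \cite{F} for information on the whole linear combination for other pairs $(H,\chi)$, and for an algebraic proof of $(ii)$. We answer both questions. We split the linear combination into pieces indexed by the faces of the cone of summation, a face of dimension $q$ contributing in depth $q$, and we prove an equivariance property for every face (Theorem \ref{thequiv}). Assertion $(i)$ is the case of the face of dimension $p$.

Our main results, Theorems \ref{thsep} and \ref{thgen}, then determine which linear combinations occur, for every $p$ and every $(H,\chi)$. They assume \eqref{eqdeg}, $n_i=n$ and $A_i=A\geq2$. They give explicit orbit sums whose span contains $S(R)$ for all $n$. If $n\geq n_0$, where $n_0$ depends only on $p$, and if either \eqref{eqsep} holds or the $r_i$ are equal, then \emph{every} element of this span is a sum $S(R)$. So in these two settings the conclusion cannot be improved. For arbitrary $r_i$ we prove the converse only modulo the values having an entry larger than $A$.

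Here are three special cases. In each of them $n_i=n$, $A_i=A\geq 2$, and $R$ has rational coefficients and satisfies \eqref{eqdeg}.

\begin{Th}\label{thseven}
Let $p=A=3$ and assume \eqref{eqsep}. If $R$ is odd in $K_1$, even in $K_2$ and odd in $K_3$, then $S(R)$ is a rational linear combination of
$$1,\quad\zeta(2),\quad\zeta(3),\quad\zeta(2,3),\quad\zeta(3,2),\quad\zeta(3,3),\quad\zeta(3,2,3).$$
If $n\geq n_0$, every such combination is obtained.
\end{Th}

For odd $n$, the first assertion contains Conjecture 1.8 of \cite{F}. For even $n\geq2$ that conjecture prescribes the opposite parities, and we shall see that it then contradicts Hoffman's conjecture.

Next let $\zeta^{\rm as}(s_1,\ldots,s_q)=\sum_{\gamma\in\mathfrak S_q}\sgn(\gamma)\,\zeta(s_{\gamma(1)},\ldots,s_{\gamma(q)})$. The following result extends $(ii)$ to odd $n$, as hoped in \cite{CFRsym}, and adds the converse.

\begin{Th}\label{thcfr}
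Let $r_1=\cdots=r_p$. If $R$ is antisymmetric, and odd in each $K_i$, then $S(R)$ is a rational linear combination of the products
$$\zeta(s_1)\cdots\zeta(s_q)\,\zeta^{\rm as}(s'_1,\ldots,s'_{q'}),$$
where $2q+q'\leq p$, all entries are odd, $3\leq s_j\leq2A-1$ and $3\leq s'_j\leq A$. If $n\geq n_0$, every such combination is obtained.
\end{Th}

Finally, \cite[\S4]{F} reports an unsuccessful search for a symmetry that removes $\zeta(2)$. We shall see that there is one for $p=2$, but none beyond.

\begin{Th}\label{thzeta2}
Assume \eqref{eqsep}, $p\geq3$ and $n\geq n_0$. For every subgroup $H$ of $G$ and every character $\chi:H\to\{\pm1\}$, there is an $R$ on which $H$ acts through $\chi$ and such that $S(R)=\zeta(2)$.
\end{Th}

The group actions and the formal symbols we use are those of \cite{F}. The reduction of a rational function modulo differences goes back to Abramov \cite{Abramov}; its invariants are the discrete residues of \cite{CS}. Our sum over faces resembles the local Euler--Maclaurin formula of Berline and Vergne \cite{BV}. We also borrow Hoffman's exponential map \cite{H00}, and the flipping of cones due to Lawrence and Varchenko (see \cite{BHS}).

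Section \ref{secgen} constructs the decomposition of $S(R)$ and proves the identities satisfied by its pieces. Section \ref{secmain} contains the main results, their proofs and their consequences. Section \ref{secconj} treats the conjectures of \cite{F} on the depth $p-1$ part.

\section{General Results}\label{secgen}

Throughout, $\K$ is a subfield of $\C$ containing the coefficients of $P$.

\subsection{A Normal Form}

Let $\cA$ be the ring of $f\in\K(k)$ whose poles are integers, and let $\cA_0$ consist of those of negative degree. If $C_{j,s}$ is the coefficient of $(k+j)^{-s}$ in the partial fraction expansion of $f\in\cA$, put
$$\pol f=\sum_{s\geq1}\Big(\sum_jC_{j,s}\Big)k^{-s}.$$
The map $\pol$ is invariant under integer translations and commutes with $k\mapsto-k$.

Fix $\kappa\in\Q$, and call $u\in\cA$ \emph{normalized} if its polynomial part vanishes at $\kappa$. The value of $\kappa$ matters only in Section \ref{secconj}. Every $f\in\cA$ can be written in exactly one way as
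\begin{equation}\label{eqred}
f(k)=y(k)+u(k)-u(k-1),\qquad y\in k^{-1}\K[k^{-1}],\quad u\mbox{ normalized},
\end{equation}
and then $y=\pol f$. For instance, $f=(k+j)^{-s}$ with $j\geq0$ gives $u=\sum_{i=1}^j(k+i)^{-s}$. We note three consequences. If the poles of $f$ lie in $[-b,0]$ and have order at most $A$, then those of $u$ lie in $[-b,-1]$ and have order at most $A$. We have $\deg u\leq\deg f+1$ if $\deg f\geq0$, and $u\in\cA_0$ otherwise. If $\deg f\leq-2$, then $y$ has no term in $k^{-1}$.

A matrix will be called \emph{unipotent} if it is upper triangular with diagonal entries $1$.

\begin{Lem}\label{lemnf}
Let $M$ be a unipotent matrix over $\cA$. There is a unique pair of unipotent matrices $N,\Gamma$, whose entries above the diagonal lie in $k^{-1}\K[k^{-1}]$ and are normalized, respectively, such that
\begin{equation}\label{eqnf}
M(k)\,\Gamma(k-1)=\Gamma(k)\,N(k).
\end{equation}
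\end{Lem}

\begin{proof}
For $i<j$, the entry $(i,j)$ of \eqref{eqnf} reads
\begin{equation}\label{eqrec}
N_{ij}+\Gamma_{ij}(k)-\Gamma_{ij}(k-1)=M_{ij}+\sum_{i<l<j}\big(M_{il}\,\Gamma_{lj}(k-1)-\Gamma_{il}(k)\,N_{lj}\big).
\end{equation}
Apply \eqref{eqred} and induction on $j-i$.
\end{proof}

We call $N$ the \emph{normal form} of $M$, and $\Gamma$ its \emph{gauge}. The recursion \eqref{eqrec} shows that $\Gamma(\infty)=1$ if $M(\infty)=1$, and that $\Gamma$ has no pole $\geq0$ if $M$ has no pole $\geq1$. It also shows that the entry $(i,j)$ of $N$ or of $\Gamma$ is a sum over paths
\begin{equation}\label{eqpath}
\sum_{i=i_0<i_1<\cdots<i_t=j}\nu(M_{i_0i_1},\ldots,M_{i_{t-1}i_t}),
\end{equation}
with multilinear maps $\nu$ that do not depend on $M$ or on the indices. The same follows, with other maps $\nu$, for $\log N$ and $\Gamma^{-1}$.

For $f_1,\ldots,f_m\in\cA$, let $M(f_1,\ldots,f_m)$ be the unipotent matrix indexed by $0,\ldots,m$ with entries $M_{ij}=f_{i+1}\cdots f_j$ for $i<j$. In terms of the matrix units $E_{ij}$,
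\begin{equation}\label{eqM}
M(f_1,\ldots,f_m)=(1+f_1E_{01})\cdots(1+f_mE_{m-1,m})=\Big(1-\sum_if_iE_{i-1,i}\Big)^{-1}.
\end{equation}
Its normal form and gauge define three multilinear maps:
$$\lambda(f_1,\ldots,f_m)=N_{0m},\quad\mu(f_1,\ldots,f_m)=(\log N)_{0m},\quad\beta(f_1,\ldots,f_m)=(\Gamma(0)^{-1})_{0m}.$$
The last one takes values in $\K$ and is used only when no $f_i$ has a pole $\geq1$; it is $1$ for $m=0$. We have $N_{ij}=\lambda(f_{i+1},\ldots,f_j)$, and similarly for $\mu$ and $\beta$. For $m=1$, both $\lambda$ and $\mu$ equal $\pol$.

\subsection{Decomposition According to Faces}

Let $W_q$ be the $\K$-vector space with basis the symbols $\zf(s)=\zf(s_1,\ldots,s_q)$, where $s_j\geq1$. We identify $\zf(s)$ with the monomial $x_1^{-s_1}\cdots x_q^{-s_q}$. Put $W=\bigoplus_{q\geq0}W_q$, and let $\varphi$ be the linear map $\zf(s)\mapsto\zeta(s)$, defined when $q=0$ or $s_1\geq2$. Hoffman's exponential is the automorphism $\cE$ of $W$ given by
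$$\cE\,\zf(s_1,\ldots,s_q)=\sum_{m_1+\cdots+m_t=q}\frac{\zf(s_1+\cdots+s_{m_1},\ \ldots,\ s_{q-m_t+1}+\cdots+s_q)}{m_1!\cdots m_t!},$$
where $m_1,\ldots,m_t\geq1$.

Let $J=\{\ell_1<\cdots<\ell_q\}$ be a subset of $\{1,\ldots,p\}$, and put $\ell_0=0$. The \emph{blocks} of $J$ are the intervals $B_j=\{\ell_{j-1}+1,\ldots,\ell_j\}$, and its \emph{tail} is $\{\ell_q+1,\ldots,p\}$. For $R=f_1(k_1)\cdots f_p(k_p)$ we put
$$F_J(R)=\beta(f_{\ell_q+1},\ldots,f_p)\prod_{j=1}^q\lambda(f_{\ell_{j-1}+1},\ldots,f_{\ell_j})(x_j)\ \in W_q,$$
and we extend $F_J$ by linearity. We define $\Ft_J$ in the same way with $\mu$ in place of $\lambda$. Finally $F=\sum_JF_J$ and $\Ft=\sum_J\Ft_J$.

The next theorem is an explicit form of the decomposition of \cite{Zlobin,CFRalgo}.

\begin{Th}\label{thdec}
If the series \eqref{eqS} converges absolutely, then
$$S(R)=\varphi(F(R))\qquad\mbox{and}\qquad F(R)=\cE(\Ft(R)).$$
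The symbols that occur in $F_J(R)$ or $\Ft_J(R)$ satisfy $s_1\geq2$ and $s_j\leq\sum_{i\in B_j}A_i$. Under \eqref{eqdeg} they satisfy $s_j\geq2$ for all $j$. Under \eqref{eqsep}, those of $F_J(R)$ satisfy $s_j\leq\max_{i\in B_j}A_i$.
\end{Th}

\begin{proof}
Let $\delta$ be the total degree of $R$ in $k_1,\ldots,k_j$. For suitable fixed $k_{j+1},\ldots,k_p$, we have $|R|\gg k_1^\delta$ far out in an open subcone of $k_1>\cdots>k_j>0$. Hence absolute convergence forces $\delta\leq-j-1$. These conditions are inherited by the monomials of $P$. So we may assume that $R=\prod f_i(k_i)$, with
$$d_j:=\sum_{i\leq j}(\deg f_i+1)\leq-1\quad(1\leq j\leq p),\qquad d_0=0.$$
Take $M=M(f_1,\ldots,f_p)$. By \eqref{eqM}, the relation $\Gamma(k-1)=M^{-1}\Gamma N$ gives, for $i<j$,
\begin{equation}\label{eqrec2}
N_{ij}+\Gamma_{ij}(k)-\Gamma_{ij}(k-1)=f_{i+1}\,(\Gamma N)_{i+1,j}-\sum_{i<l<j}\Gamma_{il}N_{lj}.
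\end{equation}
We claim that $\deg\Gamma_{ij}\leq-1-d_i$ for $j\geq\max(i,1)$. This is clear for $i=j$. By induction on $j-i$, the right side of \eqref{eqrec2} has degree at most $-2-d_i$, which gives the claim. For $i=0$ we learn that $\Gamma_{0j}=O(1/k)$ and that $N_{0j}$ has no term in $k^{-1}$. Under \eqref{eqdeg} the last assertion holds in every row, by the same argument applied to $f_{i+1},\ldots,f_p$. Note that $N$ and $\log N$ have the same term in $k^{-1}$.

The part $k_1\leq X$ of the series is the entry $(0,p)$ of
\begin{equation}\label{eqprod}
M(X)\cdots M(1)=\Gamma(X)\,N(X)\cdots N(1)\,\Gamma(0)^{-1}.
\end{equation}
The entries of $N(X)\cdots N(1)$ are $O(\log^pX)$, so as $X\to\infty$ we may replace the first row of $\Gamma(X)$ by $(1,0,\ldots,0)$. Expanding the product gives $S(R)=\varphi(F(R))$. Expanding $N=\exp(\log N)$ gives $F(R)=\cE(\Ft(R))$.

By \eqref{eqrec}, the poles of $N_{ij}$ and $\Gamma_{ij}$ have order at most $A_{i+1}+\cdots+A_j$, and the same follows for $(\log N)_{ij}$. Now assume \eqref{eqsep}. By induction on $j-i$, the poles of $\Gamma_{ij}$ lie in $[-r_{i+1}-n_{i+1},-1]$, and the two factors of each product on the right of \eqref{eqrec2} have no common pole. Neither do $\Gamma$ and $N$. The orders are therefore at most $\max(A_{i+1},\ldots,A_j)$.
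\end{proof}

\subsection{Translation, Reversal and Merging}

Write $f^+(k)=f(k+1)$ and $f^-(k)=f(-k)$.

\begin{Prop}\label{propid}
Let $f_1,\ldots,f_m\in\cA_0$, and let $\phi$ be $\lambda$ or $\mu$. Then:
\begin{itemize}
\item[\rm(a)] $\phi(f_1^+,\ldots,f_m^+)=\phi(f_1,\ldots,f_m)$;
\item[\rm(b)] $\phi(f_m^-,\ldots,f_1^-)=\phi(f_1,\ldots,f_m)^-$;
\item[\rm(c)] for $1\leq\ell<m$,
$$\phi(f_1,\ldots,f_m)-\phi(f_1^+,\ldots,f_\ell^+,f_{\ell+1},\ldots,f_m)=\phi(f_1,\ldots,f_\ell f_{\ell+1},\ldots,f_m).$$
\end{itemize}
Identity {\rm(c)} also holds for $\beta$, and $\beta(f)-\beta(f^+)=f(1)$.
\end{Prop}

\begin{proof}
All matrices in this proof are unipotent and equal to $1$ at infinity. By uniqueness in Lemma \ref{lemnf}, the matrix $Q(k+1)M(k)Q(k)^{-1}$ has the same normal form as $M$, with gauge $Q(k+1)\Gamma(k)$. Taking $Q=M$ proves (a).

Let a prime denote reflection in the antidiagonal, which reverses products. By \eqref{eqnf}, $M'(-k)$ has normal form $N'(-k)$, with gauge $\Gamma'(-k-1)^{-1}$. This proves (b).

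For (c), write $M(f_1,\ldots,f_m)=Q_1Q_2$, where $Q_1$ is the product of the first $\ell$ factors in \eqref{eqM}. The second term of (c) comes from $Q_1(k+1)Q_2(k)$, which has the same normal form as $Q_2Q_1$. The two corresponding matrices $\Gamma(0)^{-1}$ differ by the right factor $Q_1(1)^{-1}$, which does not affect the last column. Now $Q_2Q_1=Q_1+Q_2-1$ is obtained from $Q_1Q_2$ by replacing the entries $(i,j)$ with $i<\ell<j$ by zero. So the second term of (c) is the part of the sum \eqref{eqpath} given by the paths through $\ell$. The other paths give the right side of (c).

Finally, replacing $f$ by $f^+$ in \eqref{eqred} replaces $u$ by $(u+y)^+$. Hence $\beta(f)-\beta(f^+)=u(1)+y(1)-u(0)=f(1)$.
\end{proof}

\subsection{Relations Coming from Cones}

Fix $f_1,\ldots,f_m\in\cA_0$. A vector $b\in\Z^m$ and an ordered partition $(I_1,\ldots,I_t)$ of $\{1,\ldots,m\}$ define a \emph{cell}
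$$C=b+\{y\in\Z^m:\ y\mbox{ is constant on each }I_l,\ y_{I_1}\geq\cdots\geq y_{I_t}\}.$$
With strict inequalities we speak of an \emph{open cell}. Put $f_{I,b}(k)=\prod_{i\in I}f_i(k+b_i)$, and let $w_l$ be the indicator vector of $I_1\cup\cdots\cup I_l$. We set
$$\mu(C)=\mu(f_{I_1,b},\ldots,f_{I_t,b}),\qquad\sigma(C)=\frac{z^b}{(1-z^{w_1})\cdots(1-z^{w_{t-1}})},$$
where $z^b=\prod z_i^{b_i}$ and $\sigma(C)$ is a rational function on the torus $z_1\cdots z_m=1$. The cell determines $b$ up to $\Z(1,\ldots,1)$, so both are well defined, by Proposition \ref{propid}(a).

\begin{Prop}\label{propcone}
If $\sum_C\alpha_C\,\sigma(C)=0$ with $\alpha_C\in\K$, then $\sum_C\alpha_C\,\mu(C)=0$.
\end{Prop}

\begin{proof}
We first show that a relation $\sum\alpha_C1_C=0$ between indicator functions implies $\sum\alpha_C\mu(C)=0$. We use induction on the largest number $t$ of parts. For $l<t$, the set $C\setminus(C+w_l)$ is a cell $C'$ with $t-1$ parts, and $\mu(C)-\mu(C+w_l)=\mu(C')$ by Proposition \ref{propid}(c). At the cost of cells with fewer parts, we may therefore assume the following: two distinct cells with the same ordered partition into $t$ parts have vectors $b$ that are incongruent modulo $\Z w_1+\cdots+\Z w_t$. Then, for a large integer $X$, the point $b+X(w_1+\cdots+w_t)$ of such a cell lies in no other cell of the relation. So the cells with $t$ parts have coefficient zero, which completes the induction.

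Thus $\mu$ extends linearly to the span of the $1_C$. A cell is the disjoint union of the open cells obtained by merging consecutive parts. Hence the value of $\mu$ on an open cell is $\nu(f_{I_1,b},\ldots,f_{I_t,b})$, where $\nu$ is the map in \eqref{eqpath} for $\log N$.

Next, $\mu$ vanishes on the product of two open cells in complementary non-empty sets of variables. Indeed, attach to each of them the matrix $1+\sum_lf_{I_l,b}E_{l-1,l}$, and call these matrices $M_1$, $M_2$. The product of the cells is a disjoint union of open cells. These correspond to the paths from the first index to the last index of $M_1\otimes M_2$ with steps $(1,0)$, $(0,1)$, $(1,1)$. The normal form of $M_1\otimes M_2$ is $N_1\otimes N_2$, with gauge $\Gamma_1\otimes\Gamma_2$. So the value in question is the upper right entry of
$$\log(N_1\otimes N_2)=\log N_1\otimes1+1\otimes\log N_2,$$
which is zero.

Finally let $C$ be a cell with $m\in I_{l_0}$. Define $C^*$ by replacing $y_{I_l}\geq y_{I_{l+1}}$ with its negation for every $l\geq l_0$, and put $\epsilon_C=(-1)^{t-l_0}$. Write the indicator of each of these inequalities as $1$ minus that of its negation. This shows that $1_C-\epsilon_C1_{C^*}$ is a combination of products as above, so $\mu(C)=\epsilon_C\,\mu(1_{C^*})$. Summing geometric series gives
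$$\sigma(C)=\epsilon_C\sum_{k\in C^*,\ k_m=0}z^k\qquad(0<|z_1|,\ldots,|z_{m-1}|<1).$$
Hence $\sum\alpha_C\sigma(C)=0$ implies $\sum\alpha_C\epsilon_C1_{C^*}=0$, and we apply $\mu$.
\end{proof}

\section{Symmetry Properties in Every Depth}\label{secmain}

\subsection{Notation and Main Results}

We view $G$ as the group of signed permutation matrices acting on $\R^p$, with coordinates $K_1,\ldots,K_p$ and basis $e_1,\ldots,e_p$. It acts on functions by $(gR)(K)=R(g^{-1}K)$. The same formula makes the signed permutations of $x_1,\ldots,x_q$ act on $W_q$. For $q=p$ these are the two representations of \cite{F}.

Let $v_i=e_1+\cdots+e_i$ and $a=(c_1+1,\ldots,c_p+1)$. The cone of summation is $a+\sum_i\R_{\geq0}v_i$, and its faces are indexed by the sets $J$. Put
$$L_J=\sum_{i\in J}\R v_i,\qquad\cC_J=a+L_J+\sum_{i\notin J}\R_{\geq0}v_i.$$
The vectors of $L_J$ vanish on the tail and take a constant value $x_j$ on each block $B_j$. If $gL_J=L_{J'}$ for some $J'$, we say that $gJ$ \emph{is defined} and write $gJ=J'$. Then $g$ induces a signed permutation $\bar g$ of $x_1,\ldots,x_q$.

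If moreover $g\cC_J=\cC_{gJ}$, we say that $g$ is \emph{rigid on} $J$. The cone $\cC_J$ is given by the inequalities $k_i\geq k_{i+1}$ for $i\notin J$, where $k_{p+1}=1$. So, writing $ge_i=\pm e_{\gamma(i)}$, rigidity means that $ge_i=e_i$ for $i$ in the tail, and that on each block one of the following holds:
\begin{itemize}
\item all signs are $+$, $\gamma$ is increasing, and $c_{\gamma(i)}-c_i$ is constant;
\item all signs are $-$, $\gamma$ is decreasing, and $c_{\gamma(i)}+c_i$ is constant.
\end{itemize}

\begin{Th}\label{thequiv}
Let $g$ be rigid on $J$, and let $R$ and $gR$ be of the form \eqref{eqS}. Assume that $\deg_{k_i}R<0$ whenever $i$ lies in a block of length at least $2$. Then
$$F_{gJ}(gR)=\bar g\,F_J(R).$$
\end{Th}

For $J=\{1,\ldots,p\}$ every $g$ is rigid and the assumption on degrees is empty. This case is \cite[Theorem 3.1]{F}.

\medskip
For the rest of Section \ref{secmain}, except in the proof of Theorem \ref{thequiv}, we assume that $n_i=n$ and $A_i=A\geq2$. Let $U$ be the $\K$-vector space of the functions $R$ in \eqref{eqS} that satisfy \eqref{eqdeg}; it is stable under $G$. Fix a subgroup $H$ of $G$ and a character $\chi:H\to\K^*$, and put
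$$\UH=\{R\in U:\ hR=\chi(h)R\mbox{ for all }h\in H\}.$$
The letter $n_0$ denotes a sufficiently large effective constant, depending only on $p$.

Let $Z\subset W$ be the span of the orbit sums
$$\Omega(J,s)=\sum_{h\in H\ {\rm rigid\ on}\ J}\chi(h)^{-1}\,\bar h\,\zf(s),$$
where $J$ is arbitrary, $s=(s_1,\ldots,s_{|J|})$ and $2\leq s_j\leq A$.

\begin{Th}\label{thsep}
Assume \eqref{eqsep}. Then $F(\UH)\subset Z$, with equality if $n\geq n_0$. In particular, for $n\geq n_0$ the set of sums $S(R)$ with $R\in\UH$ is exactly $\varphi(Z)$.
\end{Th}

Without \eqref{eqsep}, the permutations inside a block also play a role. Given $J$, put $\ell=\ell_q$. Let $H_J$ be the set of $h\in H$ such that $hJ$ is defined and $he_i=e_i$ for all $i>\ell$. Let $T_J$ be the set of $z\in(\Q^*)^\ell$ with $\prod_{i\in B_j}z_i=1$ for every $j$, and consider the rational function
$$\sigma_J(z)=z_1^{r_1}\cdots z_\ell^{r_\ell}\prod_{i<\ell,\ i\notin J}\frac1{1-z_1\cdots z_i}$$
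on $T_J$. An element $h\in H_J$ maps $T_J$ to $T_{hJ}$, by the rule $(hz)^{hv}=z^v$ for $v\in\Z^\ell$. Let $\Zt\subset W$ be the span of the weighted orbit sums
$$\Ot(J,s,z)=\sum_{h\in H_J}\chi(h)^{-1}\,\sigma_{hJ}(hz)\,\bar h\,\zf(s).$$
Here $J$ is arbitrary, $2\leq s_j\leq A|B_j|$, and $z$ is a point of $T_J$ where no denominator vanishes. Finally, let $W^{>A}$ be the span of the symbols having an entry larger than $A$.

\begin{Th}\label{thgen}
Let $r_1,\ldots,r_p\geq0$ be arbitrary.
\begin{itemize}
\item[\rm(1)] We have $\Ft(\UH)\subset\Zt$.
\item[\rm(2)] If $n\geq n_0$, these two spaces have the same image in $W/W^{>A}$.
\item[\rm(3)] If $n\geq n_0+\max_{i,j}|r_i-r_j|$, they are equal. The set of sums $S(R)$ with $R\in\UH$ is then exactly $\varphi(\cE\Zt)$.
\end{itemize}
\end{Th}

\subsection{Proof of the Equivariance and of the Inclusions}

\begin{proof}[Proof of Theorem \ref{thequiv}]
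By partial fractions we may assume that $R=\prod f_i(k_i)$. The functions attached to the tail are the same for $R$ and $gR$. Those attached to a block of $gJ$ come from a block of $J$. They are either the $f_i(k+b)$ in the same order, with $b=c_{\gamma(i)}-c_i$, or the $f_i(b-k)$ in reverse order, with $b=-c_{\gamma(i)}-c_i$.

If one of these $f_i$ is a polynomial, the block has length $1$ and both sides vanish. Otherwise $b$ is an integer, since the poles of both $R$ and $gR$ are. We conclude by Proposition \ref{propid}(a),(b), or by the properties of $\pol$ for a block of length $1$.
\end{proof}

Assume \eqref{eqsep} and let $R\in\UH$. Theorems \ref{thequiv} and \ref{thdec} give
\begin{equation}\label{eqaver}
\sum_hF_{hJ}(R)=\sum_h\chi(h)^{-1}F_{hJ}(hR)=\sum_h\chi(h)^{-1}\bar h\,F_J(R)\in Z,
\end{equation}
where $h$ runs over the elements of $H$ that are rigid on $J$. The sets $hJ$ form the class of $J$ for an equivalence relation, and each member of this class occurs the same number of times. Dividing by this number and summing over the classes, we obtain $F(R)\in Z$.

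The same averaging, over $H_J$, deduces Theorem \ref{thgen}(1) from the next lemma.

\begin{Lem}\label{lemspan}
For every $R\in U$ and every $J$, the vector $\sum_{h\in H_J}\chi(h)^{-1}\Ft_{hJ}(hR)$ is a linear combination of the $\Ot(J,s,z)$ with this $J$.
\end{Lem}

\begin{proof}
We may assume that $R=\prod f_i(k_i)$. Let $h\in H_J$. In the coordinates $k_i$, the set of integer points of $h^{-1}\cC_{hJ}$ is a product. It has one factor for the tail, which does not depend on $h$, and one cell $C_{h,j}\subset\Z^{B_j}$ for each block. By Proposition \ref{propid}(a),(b) and the definitions,
$$\bar h^{-1}\Ft_{hJ}(hR)=\beta(f_{\ell+1},\ldots,f_p)\prod_j\mu(C_{h,j})(x_j),\qquad
\sigma_{hJ}(hz)=z_1^{r_1}\cdots z_\ell^{r_\ell}\prod_j\sigma(C_{h,j}).$$
Proposition \ref{propcone} gives, for each block, a linear map sending $\sigma(C)$ to $\mu(C)$. Taking the tensor product of these maps, we obtain linear forms $\psi_s$ on the span of the functions $\sigma_{hJ}(hz)$ such that
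$$\Ft_{hJ}(hR)=\sum_s\psi_s\big(\sigma_{hJ}(hz)\big)\,\bar h\,\zf(s)\qquad(h\in H_J).$$
Here $2\leq s_j\leq A|B_j|$ by Theorem \ref{thdec}. This span has finite dimension and rational points are Zariski dense in the torus, so each $\psi_s$ is a linear combination of evaluations at points of $T_J$.
\end{proof}

\subsection{Proof of the Converse Statements}

We need one lemma on generating functions.

\begin{Lem}\label{lemindep}
Consider finitely many sets $b+\N w_1+\cdots+\N w_m$ in a translate of $\Z^m$, each with linearly independent generators $w_i\in\{0,\pm1\}^m$. Assume that all coordinates of their points exceed $3^m$ in absolute value. If their indicator functions are linearly independent, then so are their generating functions $z^b/\prod_i(1-z^{w_i})$.
\end{Lem}

\begin{proof}
Multiply a relation between the generating functions by $\prod_w(1-z^w)$, over the $3^m-1$ non-zero vectors $w\in\{0,\pm1\}^m$. We find that the corresponding combination of indicators is killed by the product of the difference operators in the directions $w$. After any subset of these operators has been applied, the function still vanishes wherever a coordinate lies in $[-1,1]$. Every orbit $K+\Z w$ meets this region, so such a function is zero if it is invariant under translation by $w$. We may therefore remove the operators one at a time.
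\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}(2) and (3)]
Let $\theta$ be a linear form on $W$ that vanishes on $\Ft(\UH)$. In case (2), assume that it also vanishes on $W^{>A}$. We must prove that $\theta(\Zt)=0$.

Suppose not. Choose $J_0=\{\ell_1<\cdots<\ell_q\}$, with $q$ minimal, such that the function $z\mapsto\theta(\Ot(J_0,s,z))$ is non-zero for some $s$ in the allowed range. Put $\ell=\ell_q$. For $R\in U$ we have $\sum_{h\in H}\chi(h)^{-1}hR\in\UH$, hence
\begin{equation}\label{eqrel}
\sum_J\sum_{h\in H}\chi(h)^{-1}\,\theta\big(\Ft_J(hR)\big)=0.
\end{equation}
The pairs $(J,h)$ split into classes $\{(h'J,h'h):h'\in H_J\}$. By Lemma \ref{lemspan} and the minimality of $q$, each class with $|J|<q$ contributes zero. We discard these classes.

\medskip
\emph{Step 1: finite differences.} Let $\cV$ be the set of non-zero $v\in\{0,\pm1\}^p$ whose coordinates indexed by $J_0$ vanish. Put $\tau_vR(K)=R(K+v)$ and $D=\prod_{v\in\cV}(1-\tau_v)$. Let $U'$ consist of the $R\in U$ whose poles in each variable satisfy $|K_i|\leq n/2-3^p$. For $R\in U'$, every translate of $R$ occurring in $DR$ lies in $U$. We apply \eqref{eqrel} to $DR$.

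Consider a pair $(J,h)$ with $|J|\geq q$, and let $L=h^{-1}L_J$. If $L$ meets $\cV$, then $\Ft_J(hDR)=0$ by Proposition \ref{propid}(a). Assume that it does not. The space $L$ has a basis of $|J|$ vectors in $\{0,\pm1\}^p$ with disjoint supports, and each support must meet $J_0$. So $|J|=q$, and each support contains exactly one element of $J_0$.

Let $i\notin J$. Modulo $L_J$, the vector $v_i$ equals the sum of the $e_t$ with $t\leq i$ in the block (or tail) containing $i$. In the case of a block, it also equals minus the sum over the rest of that block. Hence $h^{-1}v_i$ is congruent modulo $L\cap\Z^p$ to an element of $\cV$, and these elements are distinct for distinct $i$. On the other hand, repeated use of Proposition \ref{propid} gives
$$\Ft_J\Big(\prod_{i\notin J}(1-\tau_{v_i})R_1\Big)=\pol\big(R_1|_{a+L_J}\big)\qquad(R_1\in U),$$
where $\pol$ is applied in each of the $q$ variables. It follows that
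$$\Ft_J(hDR)=\sum_Xd_{J,h}(X)\,\pol\big((hR)|_{hX}\big).$$
Here $X$ runs over affine spaces $h^{-1}a+u+L$ with $u\in\Z^p$ and $\|u\|_\infty<3^p$. The integers $d_{J,h}(X)$ are given by
\begin{equation}\label{eqd}
\sum_Xd_{J,h}(X)\,z^{X-a}=\frac{z^{h^{-1}a-a}}{\prod_{i\notin J}(1-z^{h^{-1}v_i})}\prod_{v\in\cV}(1-z^v),
\end{equation}
an identity in the group algebra of $\Z^p/(L\cap\Z^p)$, which is a domain.

We parametrize each $X$ by $x_j=k_{\ell_j}$. Then $\pol((hR)|_{hX})$ is the image of $\pol(R|_X)$ under a signed permutation. Collecting terms, we obtain
\begin{equation}\label{eqflat}
\sum_X\theta_X\big(\pol(R|_X)\big)=0\qquad(R\in U').
\end{equation}
The $X$ are now distinct affine spaces of dimension $q$, and their number is at most a constant $\delta$ depending only on $p$. Each $\theta_X$ is a linear form on $W_q$. In case (2) it vanishes on $W_q\cap W^{>A}$.

\medskip
\emph{Step 2: one of the $\theta_X$ is non-zero.} The spaces $X$ parallel to $L_{J_0}$ come from the pairs $(hJ_0,h)$. For these spaces, $\sum_X\theta_X(\zf(s))z^{X-a}$ is the sum of the expressions \eqref{eqd}, weighted by $\chi(h)^{-1}\theta(\bar h\zf(s))$. The common factor $\prod_{v\in\cV}(1-z^v)$ is non-zero, since $L_{J_0}$ does not meet $\cV$.

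The fraction in \eqref{eqd} is a function of $z_1,\ldots,z_\ell$ times a function of $z_{\ell+1},\ldots,z_p$. Up to a fixed monomial, the latter is the generating function of the image under $h^{-1}$ of the set $k_{\ell+1}\geq\cdots\geq k_p\geq1$. On this image we have $|K_i|>n/2$ for all $i>\ell$. Distinct restrictions of $h$ to the tail give translates of cones with disjoint interiors, whose indicators are linearly independent. By Lemma \ref{lemindep}, so are their generating functions.

The coefficient of the generating function attached to the identity is, up to a monomial, $\theta(\Ot(J_0,s,z))$. Therefore there are a space $X$ parallel to $L_{J_0}$ and an index $s$, with $2\leq s_j\leq A|B_j|$, such that $\theta_X(\zf(s))\neq0$. Fix this $X$, and take $s$ minimal for the componentwise order. In case (2) we have $s_j\leq A$ for all $j$.

\medskip
\emph{Step 3: a test function.} For each other space $X'$ in \eqref{eqflat}, choose an affine form over $\Q$ that vanishes on $X'$ but not identically on $X$. Let $\Pi$ be their product, so that $\deg\Pi\leq\delta$. Choose integers $0\leq t_i\leq A$, zero on the tail of $J_0$, with $\sum_{i\in B_j}t_i=s_j$. In case (2), take $t_i=0$ for all $i\notin J_0$.

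There is a point $K^0\in X\cap(\Z+n/2)^p$ such that $\Pi(K^0)\neq0$, and $|K^0_i|\leq n/2-3^p$ whenever $t_i>0$. To see this, it suffices to check that these inequalities allow more than $\delta$ values of each parameter $x_j$. In case (2) this is clear. In case (3) it holds because, on $X$, two coordinates in the same block differ by at most $\max|r_i-r_j|+2\cdot3^p$.

Finally choose monic polynomials $Q_1,\ldots,Q_p$ of degree $\delta+2$, with simple roots in $\Z+n/2$ of absolute value at most $n/2-3^p$. We require that the $p(\delta+2)$ numbers $\xi-K_i^0$, for $\xi$ a root of $Q_i$, be distinct and non-zero. This is possible if $n_0$ is large. Then
$$R=\Pi(K)\prod_{i=1}^p\frac1{(K_i-K_i^0)^{t_i}\,Q_i(K_i)}$$
lies in $U'$ and vanishes on every $X'\neq X$. Its restriction to $X$ has degree at most $-2$ in each $x_j$. All its poles in $x_j$ are simple, except for one of order $s_j$. So $\pol(R|_X)$ is a combination of symbols $\zf(s')$ with $2\leq s'_j\leq s_j$, in which $\zf(s)$ has the non-zero coefficient $\Pi(K^0)/\prod_iQ_i(K_i^0)$. By the minimality of $s$, this contradicts \eqref{eqflat}.
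\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thsep}]
Assume \eqref{eqsep} and $n\geq n_0$. Fix $J$ and $j$, and consider the cells $C_{h,j}$ from the proof of Lemma \ref{lemspan}, in the coordinates $K_i-K_{\ell_j}$ with $i\in B_j\setminus\{\ell_j\}$. On such a cell the $K_i$ are strictly ordered and differ by at least $n+1$. Thus two of these cells are either disjoint or translates of the same pointed cone, and distinct ones have linearly independent indicators.

By Lemma \ref{lemindep}, applied to each block, the functions $\sigma_{hJ}(hz)$ attached to distinct cones $h^{-1}\cC_{hJ}$ are linearly independent. The coefficient of $\sigma_J(z)$ in $\Ot(J,s,z)$ is then $\Omega(J,s)$. Hence $Z\subset\Zt$.

Since $Z\cap W^{>A}=0$, Theorem \ref{thgen}(2) gives $\dim\Ft(\UH)\geq\dim Z$. The map $\cE$ is injective, so $\dim F(\UH)\geq\dim Z$. The inclusion $F(\UH)\subset Z$ is therefore an equality.
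\end{proof}

\subsection{Consequences in Zlobin's Setting}

\begin{proof}[Proof of Theorem \ref{thseven}]
Take $H=(\Z/2\Z)^3$. An element of $H$ is rigid on $J$ exactly when it changes signs only in blocks of length $1$. So $\Omega(J,s)$ is a multiple of $\zf(s)$. It is non-zero exactly when, for each block $B_j=\{i\}$, the entry $s_j$ has the parity of $R$ in $K_i$. In depth $3$ we obtain $(3,2,3)$. The sets $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ give $(3,2)$, $(3,s_2)$, $(s_1,3)$ with $s_1,s_2\in\{2,3\}$. The sets $\{2\}$ and $\emptyset$ give $\zeta(2)$, $\zeta(3)$ and $1$. Apply Theorem \ref{thsep}.
\end{proof}

The next statement contains Theorem \ref{thzeta2}.

\begin{Cor}
Assume \eqref{eqsep}, $n\geq n_0$ and $2\leq s\leq A$. Then $F(R)=\zf(s)$ for some $R\in\UH$, except when $H=G$, the $r_i$ are in arithmetic progression, and one of the following holds:
\begin{itemize}
\item $s$ is odd and $\chi=1$;
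\item $s$ is even, $p\leq2$ and $\chi=\det$.
\end{itemize}
In these exceptional cases, $\zf(s)$ occurs in no $F(R)$ with $R\in\UH$, whatever $n$ is.
\end{Cor}

\begin{proof}
Let $g_m(K)=(-K_m,\ldots,-K_1,K_{m+1},\ldots,K_p)$. Apart from the identity, only $g_m$ can be rigid on $\{m\}$, and it is rigid exactly when $r_i+r_{m+1-i}$ is constant for $i\leq m$. So $\Omega(\{m\},s)$ is a non-zero multiple of $\zf(s)$ unless $g_m$ is rigid, $g_m\in H$ and $\chi(g_m)=(-1)^{s+1}$. In that case it is zero.

Suppose that this happens for all $m$. Then the $r_i$ are in arithmetic progression, and $H=G$ because the $g_m$ generate $G$. If $s$ is odd, then $\chi=1$. If $s$ is even, the values on $g_1$ and $g_2$ force $\chi=\det$, and then $p\leq2$ because $\det g_3=1$. The converse is immediate.
\end{proof}

For example, $p=2$, $A\in\{3,4\}$ and $(H,\chi)=(G,\det)$ yield linear forms in $1$ and $\zeta(3)$ alone.

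\subsection{Consequences When the $r_i$ Are Equal}

\begin{proof}[Proof of Theorem \ref{thcfr}]
We compute $\Ot(J,s,z)$ for $(H,\chi)=(G,\det)$. An element of $H_J$ permutes the indices inside each block, changes the signs of some blocks, and reorders the blocks. Summing first over the permutations inside a block of length $m$ produces the factor
$$\Sigma_m(z)=\sum_{\gamma\in\mathfrak S_m}\sgn(\gamma)\prod_{l=1}^{m-1}\frac1{1-z_{\gamma(1)}\cdots z_{\gamma(l)}}\qquad(z_1\cdots z_m=1),$$
or $\Sigma_m(z^{-1})$ if the sign of the block is changed. The Schur--Littlewood formula for the sum of all Schur functions \cite[I.5, Example 4]{Mac} can be written
$$\sum_{\gamma\in\mathfrak S_m}\sgn(\gamma)\prod_{l=1}^m\frac1{1-z_{\gamma(1)}\cdots z_{\gamma(l)}}=\prod_i\frac1{1-z_i}\prod_{i<j}\frac{z_i-z_j}{1-z_iz_j}.$$
For $m\geq3$ the right side has no pole along $z_1\cdots z_m=1$, so $\Sigma_m=0$. Moreover $\Sigma_1=1$, and $\Sigma_2=(1+z_1)/(1-z_1)$ changes sign under inversion.

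Thus only blocks of length $1$ or $2$ survive. In both cases, changing the sign of $B_j$ multiplies the term by $(-1)^{s_j+1}$, so all $s_j$ must be odd. The determinant of a reordering is the signature of the permutation it induces on the blocks of length $1$. Hence $\Zt$ is spanned by the shuffles of one-letter words $(s_1),\ldots,(s_q)$ with the antisymmetrization of a word $(s'_1,\ldots,s'_{q'})$, where the indices are as in the statement.

By \cite[Theorem 2.5]{H00}, $\cE$ transforms the shuffle product of words into the harmonic product, and $\varphi$ transforms the latter into the product of numbers. Also $\cE$ fixes an antisymmetrized word, because the terms with merged entries cancel in pairs. We conclude by Theorem \ref{thgen}(1),(3).
\end{proof}

One can drop the antisymmetry and keep only odd entries, provided that equal indices are weighted suitably. Put
$$S^\#(R)=\sum_{k_1\geq\cdots\geq k_p\geq1}2^{\Card\{k_1,\ldots,k_p\}}R(k_1,\ldots,k_p),\qquad\zeta^\#(s)=S^\#(k_1^{-s_1}\cdots k_q^{-s_q}).$$
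The number $2^{-q}\zeta^\#(s)$ is Yamamoto's interpolated value $\zeta^{1/2}(s)$; see \cite{Yam}.

\begin{Th}
Let $r_1=\cdots=r_p$, and let $R\in U$ be odd in each $K_i$. Then $S^\#(R)$ is a $\K$-linear combination of the $\zeta^\#(s_1,\ldots,s_q)$ with $0\leq q\leq p$ and all $s_j$ odd and at least $3$.
\end{Th}

\begin{proof}
We may assume that $R=\prod f_i(k_i)$ with $f_i(b-k)=-f_i(k)$, where $b=-2c_1\in\Z$. Let $\Phi=\sum f_iE_{i-1,i}$ and $M=(1+\Phi)(1-\Phi)^{-1}=1+2\Phi+2\Phi^2+\cdots$. Then $S^\#(R)$ is the limit of the entry $(0,p)$ of \eqref{eqprod}.

By \eqref{eqnf}, the matrix $M(-k)^{-1}$ has normal form $N(-k)^{-1}$, with gauge $\Gamma(-k-1)$. This matrix equals $M(k+b)$, which has normal form $N$ by the proof of Proposition \ref{propid}(a). So $N(-k)^{-1}=N(k)$, and $Y=(N-1)(N+1)^{-1}$ is an odd polynomial in $k^{-1}$. It has no term in $k^{-1}$, since $N=\Gamma(k)^{-1}M(k)\Gamma(k-1)=1+O(k^{-2})$. It remains to substitute $N=1+2Y+2Y^2+\cdots$ in \eqref{eqprod}.
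\end{proof}

If $R$ vanishes on the hyperplanes $k_i=k_{i+1}$, then $S^\#(R)=2^pS(R)$, so the theorem applies to the series \eqref{eqS} itself.

\section{The Conjectures on the Depth $p-1$ Part}\label{secconj}

In this section $n_i=n$ and $A_i=A$. The first theorem does not assume \eqref{eqdeg}.

\begin{Th}\label{thfam}
Let $p=3$, and assume that \eqref{eqS} converges absolutely. Then neither $\zf(2,2)$ nor $\zf(2,2,2)$ occurs in $F(R)$, for a suitable $\kappa$, in each of the following cases:
\begin{enumerate}
\item $R$ is odd in $K_1$ and in $K_3$;
\item $R$ is odd in $K_2$, $R(-K_3,K_2,-K_1)=R(K_1,K_2,K_3)$, and $r_1+r_3=2r_2$;
\item $R$ is odd in $K_2$ and in $K_3$, and antisymmetric in these two variables;
\item $R$ is odd in $K_1$ and in $K_2$, and antisymmetric in these two variables.
\end{enumerate}
\end{Th}

\begin{proof}
If $R$ is odd in $K_i$ and $\{i\}$ is a block of $J$, the corresponding entry of every symbol in $F_J(R)$ is odd. This removes $\zf(2,2,2)$ and settles case 1. The only remaining contributions to $\zf(2,2)$ come from $J=\{1,3\}$ in case 3, from $J=\{2,3\}$ in case 4, and from both sets in case 2.

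We claim that if $b\in\Z$ and $\kappa=(b-1)/2$, then
\begin{equation}\label{eqrev}
\lambda\big(f_2(b-k),f_1(b-k)\big)=\lambda(f_1,f_2)^-\qquad\mbox{for all }f_1,f_2\in\cA.
\end{equation}
On $\cA_0$ this is Proposition \ref{propid}. Let $\pi$ be a polynomial, and let $u$ be the polynomial with $u(k)-u(k-1)=\pi(k)$ and $u(\kappa)=0$. For $f\in\cA$, the recursion \eqref{eqrec2} gives
$$\lambda(f,\pi)=\pol\big(f(k)u(k)\big),\qquad\lambda(\pi,f)=-\pol\big(u(k-1)f(k)\big).$$
Replacing $\pi$ by $\pi(b-k)$ replaces $u$ by $-u(b-1-k)$. This proves \eqref{eqrev} when one argument is a polynomial, and the claim follows by bilinearity.

In case 3 we have $R(K_1,-K_3,-K_2)=-R$. By \eqref{eqrev} with $b=-c_2-c_3$, the function $F_{\{1,3\}}(R)$ is odd in $x_2$. Case 4 is treated in the same way, with $b=-c_1-c_2$. In case 2 we have $R(-K_3,-K_2,-K_1)=-R$, and $b=-2c_2$ gives
$$F_{\{2,3\}}(R)(x_1,x_2)=-F_{\{1,3\}}(R)(-x_2,-x_1).$$
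So the two coefficients of $x_1^{-2}x_2^{-2}$ cancel.
\end{proof}

Now take $A=3$ and $(r_1,r_2,r_3)=(2n+2,n+1,0)$. Conjecture 4.2 of \cite{F} predicts that $\zeta(2,2)$ and $\zeta(2,2,2)$ are absent for the four families of numerators
$$K_1^eK_2^fK_3^g,\qquad K_2^e(K_1-K_3)^f(K_1+K_3)^g(K_1K_3)^h,$$
$$K_1^e(K_2^2-K_3^2)^f(K_2K_3)^g,\qquad K_3^e(K_1^2-K_2^2)^f(K_1K_2)^g,$$
under certain parity conditions on the exponents. With the conditions printed there, the first family falls under case 1 for every $n$, and the others fall under cases 2--4 when $n$ is odd. So Theorems \ref{thfam} and \ref{thdec} prove the conjecture in these cases. When $n$ is even, cases 2--4 require $g$ to be even in the second family and $f$ to be odd in the last two. These three conditions are opposite to the printed ones; the others are unchanged.

\medskip
A correction for even $n$ is unavoidable if Hoffman's conjecture is true. Let $n\geq2$ be even. The function
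$$R=\Big(\frac1{(K_1-1)^2}-\frac2{K_1^2}+\frac1{(K_1+1)^2}\Big)\frac1{K_2^3\,K_3^2}$$
satisfies the hypotheses of \cite[Conjecture 1.8]{F}, which predicts a combination of Hoffman's values not involving $\zeta(2,2)$. The sum over $k_1$ telescopes, and
$$S(R)=\sum_{k_2\geq k_3\geq1}\Big(\frac1{(K_2+n)^2}-\frac1{(K_2+n+1)^2}\Big)\frac1{K_2^3\,K_3^2}.$$
By Theorem \ref{thdec}, this is a rational combination of $1$, $\zeta(2)$, $\zeta(3)$, $\zeta(3,2)$ and $\zeta(2,2)$. The coefficient of $k^{-2}$ in $\pol\big(k^{-3}(k+m)^{-2}\big)$ is $-3m^{-3}$. So the coefficient of $\zeta(2,2)$ is
$$3\big((n+1)^{-3}-n^{-3}\big)\neq0,$$
and the prediction would give a non-trivial linear relation between Hoffman's values. Likewise, for $n=2$ the numerator $P=K_1$ belongs to the third family as printed, and partial fractions give $\zeta(2,2)$ the coefficient $-\frac{15}8\cdot\frac{269269}{73728}$. These examples disagree with the computer checks for $n=2$ reported in \cite{F}, which suggests a slip in the transcription of the parities. Theorems \ref{thseven} and \ref{thfam} are the corrected statements, valid for all $n$.

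\medskip
Finally, \cite[\S4]{F} asks for a symmetry of quadruple series that removes $\zeta(2,2)$, $\zeta(2,2,2)$ and $\zeta(2,2,2,2)$. Here is one, for arbitrary $r_i$.

\begin{Th}
Let $p=4$. Assume that $R\in U$ is odd in each of $K_1$, $K_3$, $K_4$, and antisymmetric in $K_3$, $K_4$. Then every symbol of depth at least $2$ in $F(R)$ has an odd entry.
\end{Th}

\begin{proof}
Every $J$ with $|J|\geq2$ has one of $\{1\}$, $\{3\}$, $\{4\}$ as a block, except $J=\{2,4\}$. The map $K\mapsto(K_1,K_2,-K_4,-K_3)$ is rigid on $\{2,4\}$ and sends $R$ to $-R$. By Theorem \ref{thequiv}, $F_{\{2,4\}}(R)$ is odd in $x_2$.
\end{proof}

\end{document}
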